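\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Z}{{\bf Z}}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\Om}{\Omega}
\newcommand{\bOm}{\bar\Omega}
\newcommand{\II}{{\rm II}}
\newcommand{\rk}{{\rm rank}}

\title{\sc Heterotic Stringy Cosmic Strings of Higher Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study BPS string solutions of four--dimensional N=2 heterotic models at tree level, with any number of Wilson line moduli. We construct in closed form regular solutions of rank 24, the largest rank of the perturbative theory. Their monodromy is Zariski dense in $O(2,22)$, so they do not come from K3 fibrations. We also derive a sum rule for the energy which holds for every charge lattice. With its help we show that a compact vacuum contains at most 24 logarithmic cores and at most 1008 $SU(2)$ cores. Both numbers are attained. If all cores are of logarithmic or gauge type, the rank is at most 155, whatever the lattice.
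\end{abstract}

\section{Introduction}

A BPS string in four dimensions is sensitive to the global structure of moduli space. The scalars vary holomorphically on the transverse plane and undergo duality transformations around the string cores, while their energy curves the plane into a cone. Gravity allows only a finite amount of this energy, since the plane closes into a sphere when the deficit angle reaches $4\pi$. For one modulus with duality group $SL(2,\Z)$ this happens with 24 strings \cite{gsvy}.

In N=2 heterotic models the vector multiplet scalars other than the dilaton lie in $O(2,n)/O(2)\times O(n)$. The T--duality group is the orthogonal group of an even lattice of signature $(2,n)$. The gauge group has rank $n+2$, which is at most 24 in perturbation theory, and there are $p=n-2$ Wilson line moduli. Kehagias \cite{keh} wrote down string solutions of rank three, four and five. He left the case of general $p$ open, and suggested looking for modular forms without zeroes. For $p\geq1$ there are no such forms of positive weight, because by the Koecher principle the inverse would be a holomorphic form of negative weight. Another method is needed to decide which solutions exist and how many strings they contain.

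In this paper we work directly with the period vector, using the tree level K\"ahler potential. Let $E=2\pi\lambda$ be the energy per unit length, so that a regular compact vacuum has $\lambda=2$. With the definitions of section 2 we prove the following.
\begin{enumerate}
\item There are regular solutions of rank 24, with twenty Wilson line moduli, for $\lambda=1$ and $\lambda=2$. Their monodromy is Zariski dense in $O(2,22)$ and embeds in the Narain group $O(6,22;\Z)$. The metric is given in eq.(\ref{metric24}).
\item For every lattice, a solution with $\lambda\leq2$ has at most 24 logarithmic cores, and at most 23 if $n\geq3$.
\item For every lattice, the number of $SU(2)$ cores is at most $504\lambda$. The constant 504 is optimal.
\item If all cores of a compact vacuum are of logarithmic or gauge type, its rank is at most 155. The same holds for strings on the plane with $\lambda\leq1$ and any monodromy at infinity.
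\end{enumerate}

Several extensions of \cite{keh} are known. The local solutions of general N=2 supergravity are discussed in \cite{bhho}. Global solutions with one Wilson line were obtained from genus two and K3 fibrations in \cite{mmp,mm}, and in \cite{mmp} the zeroes of the modular form are divided out of the metric. Elliptic K3 fibrations give solutions with $n\leq18$ \cite{bfm}, and no family of projective K3 surfaces can go beyond $n=19$. Hodge structures of K3 type and of larger rank occur among hypergeometric motives \cite{rv}, and further ones have been announced in \cite{zoo}. Our construction starts from one of the former.

The numbers of cores are intersection numbers with Noether--Lefschetz divisors. These are coefficients of modular forms \cite{km}, also for degenerating families \cite{gar}, and the resulting constraints for a given lattice are studied in \cite{bbfw}. Automorphic forms were used to restrict the singular fibres of K3 families in \cite{bkps,jt}. We do not know of earlier bounds that are uniform in the lattice and in the rank. We obtain them by combining Kudla's Green function \cite{kud} with positive test functions, in the manner of the Cohn--Elkies bound for sphere packings \cite{ce}.

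In section 2 we describe the solutions and their cores and derive the sum rule. In section 3 we construct the rank 24 solutions and prove the bounds. Section 4 contains our conclusions, and an appendix collects the properties of the test functions.

\section{String solutions and their energy}
\subsection{General setting}

Let $L$ be an even lattice of signature $(2,n)$, $n\geq1$, with dual $L^*$. We put
\[
D=|L^*/L|\,,\qquad \kappa=\frac{n+2}{2}\,.
\]
The moduli are described by a vector $\Om\in L\otimes\C$, defined up to scale, with
\begin{equation}
(\Om,\Om)=0\,,\qquad e^{-K}=(\Om,\bOm)>0\,,
\end{equation}
where $K$ is the K\"ahler potential. For constant dilaton and holomorphic $\Om(z)$, the metric
\begin{equation}
ds^2=-dx_0^2+dx_3^2+(\Om,\bOm)\,dzd\bar z \label{metric}
\end{equation}
solves the field equations and preserves half of the supersymmetries \cite{gsvy,keh,bhho}. The free holomorphic factor of the metric has been absorbed in the scale of $\Om$. The metric is single valued if the one--form $\Om\,dz$ has monodromy in $O(L)$. We call it regular if the conformal factor is finite and non--zero everywhere, apart from logarithmic growth at cores which lie at infinite distance in moduli space.

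With $dd^c=\frac{i}{2\pi}\partial\bar\partial$, the energy per unit length is
\begin{equation}
E=2\pi\lambda\,,\qquad \lambda=\int dd^cK\,.
\end{equation}
For a regular solution $E$ is also the deficit angle. Thus $\lambda=1$ gives an asymptotic cylinder and $\lambda=2$ a sphere.

More generally, by a configuration we mean a non--constant multivalued holomorphic map $[\Om]$ on a compact Riemann surface $C$ with finitely many points removed, whose monodromy group $\Gamma$ lies in $O(L)$. The removed points are the cores. A configuration is the same as a polarized integral variation of Hodge structure with Hodge numbers $(1,n,1)$, and we use the following facts \cite{schmid}. The local monodromies are quasi--unipotent and $\lambda$ is finite. If they are unipotent, $\lambda$ is the degree of the canonical extension of the line bundle $\C\Om$. At a core with monodromy of finite order, $[\Om]$ is holomorphic in a root of the local coordinate and has a limit inside moduli space. Finally, the $\Gamma$--invariant vectors form a constant Hodge substructure.

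We always assume that
\begin{equation}
(v,\Om)\not\equiv0\qquad\mbox{for all } 0\neq v\in L\,. \label{nondeg}
\end{equation}
This is achieved by passing to the orthogonal complement of the vectors which violate it. Thus $n+2$ is the rank of the smallest model containing the configuration.

It follows that {\em no non--zero vector of $L$ has a finite $\Gamma$--orbit}. Indeed, such a vector is invariant on a finite cover of $C$. The constant Hodge substructure cannot contain $\Om$, which varies. It is therefore orthogonal to $\Om$, and it vanishes by (\ref{nondeg}).

\subsection{String cores}

Let $e\in L$ be a primitive null vector and normalize $(e,\Om)=1$. Then $\Om$ modulo $e$ defines, up to a real constant, the usual coordinates $Z\in(e^\perp/e)\otimes\C$. These are $T$, $U$ and the Wilson lines. With $Y={\rm Im}\,Z$ we have $(\Om,\bOm)=2(Y,Y)$. We call a core at $z=0$ {\em logarithmic} if, for some $e$,
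\begin{equation}
Z=\frac{\rho}{2\pi i}\log z+\mbox{holomorphic}\,,\qquad \rho\in L\cap e^\perp\,,\quad\rho\notin\Z e\,, \label{logcore}
\end{equation}
and the monodromy $\gamma$ is the shift $Z\to Z+\rho$. These are the cores of \cite{gsvy,keh}. The shift is the exponential of $x\mapsto(x,e)\rho-(x,\rho)e$, so that $\rk(\gamma-1)=2$. We denote the number of logarithmic cores by $M$.

There are also cores at finite distance. A root is a vector $\delta\in L$ with $(\delta,\delta)=-2$, and an $SU(2)$ is restored where $(\delta,\Om)=0$. At each point $q\in C$ where the moduli have a limit inside moduli space, we scale $\Om$ to be finite and non--zero and define
\begin{equation}
N_q=\sum_{\rm roots}{\rm ord}_q(\delta,\Om)\,,\qquad N=\sum_qN_q\,.
\end{equation}
At a simple $SU(2)$ core one pair $\pm\delta$ has $(\delta,\Om)\sim\sqrt z$, the monodromy is the Weyl reflection, and $N_q=1$. Thus $N$ is the number of $SU(2)$ cores counted with multiplicity.

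A core at finite distance is of {\em gauge type} if its monodromy $\gamma$ lies in the Weyl group $W$ of the roots orthogonal to $\Om(q)$. In this case
\begin{equation}
\rk(\gamma-1)\leq N_q\,. \label{gauge}
\end{equation}
To see this, project $\Om$ on the complex span ${\mathfrak h}$ of those roots. We get a holomorphic map from a disc to the affine space ${\mathfrak h}/W$, which meets the discriminant with multiplicity $N_q$. A generic small perturbation meets it transversally in $N_q$ points. Hence $\gamma$ is a product of $N_q$ reflections.

\subsection{A sum rule}

At each point of moduli space, $L\otimes\R$ has the Euclidean norm
\[
\|v\|^2=2R_v+2m_v\,,\qquad R_v=\frac{2|(v,\Om)|^2}{(\Om,\bOm)}\,,\qquad m_v=-\frac12(v,v)\,.
\]
We denote the corresponding scalar product by a dot. Let $f(x)=F(\|x\|^2/2)$ be a radial Schwartz function on $\R^{n+2}$, with Fourier transform $\hat f(k)=\int f(x)e^{-2\pi ik\cdot x}dx$. We assume that
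\begin{equation}
f\geq0\,,\qquad\hat f\geq0\,,\qquad\mbox{and we put}\quad\phi=f+D^{-1/2}\hat f\,.
\end{equation}
Radial functions will also be written as functions of the radius. Define
\begin{equation}
g_v[f]=\int_{R_v}^\infty F(m_v+s)\frac{ds}{s}\,,\qquad
G=\sum_{0\neq v\in L}g_v[f]+D^{-1/2}\sum_{0\neq v\in L^*}g_v[\hat f]\,. \label{G}
\end{equation}
For Gaussian $f$ the terms are Kudla's Green functions \cite{kud}. All terms are non--negative and $\Gamma$ permutes them, so $G$ is single valued and $G\geq0$.

We first show that the series converges in $L^1$ on any closed disc $B$ away from the cores. Fix $z_0\in B$ and use the norm at $z_0$. We claim that, for some $c>0$,
\begin{equation}
\max_B|(v,\Om)|\geq c\,\|v\|^{-n-1}\qquad\mbox{for all } 0\neq v\in L^*\,. \label{liou}
\end{equation}
The span $V$ of the orbit of $v$ has a basis of vectors $\gamma v$, where the $\gamma$ are words of length at most $n+1$ in fixed generators of $\Gamma$. These are lattice vectors of norm $O(\|v\|)$. By Cramer's rule, every unit vector of $V$ is a combination of them with coefficients $O(\|v\|^{n+1})$. The numbers $(\gamma v,\Om(z_0))$ are values of analytic continuations of $(v,\Om)$. They are $O(\max_B|(v,\Om)|)$, because the functions $(v,\Om)$ lie in a finite dimensional space. If (\ref{liou}) failed for a small enough $c$, every unit vector $x\in V$ would have $R_x<1/2$. Then $V$ would be negative definite and the orbit of $v$ finite, which we have excluded.

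For functions $h$ in that finite dimensional space with $\max_B|h|=1$, the integrals $\int_B|\log|h||$ are bounded. By (\ref{liou}), $\int_B|\log R_v|$ therefore grows at most like $\log\|v\|$. On the other hand $g_v\leq C_k(1+\|v\|)^{-k}(1+|\log R_v|)$ for every $k$. This proves the convergence.

Next we compute the Laplacian of $G$. Write
\[
\frac{\partial_z\Om+(\partial_zK)\,\Om}{\sqrt{(\Om,\bOm)}}=\xi_1+i\xi_2\,.
\]
The real vectors $\xi_1,\xi_2$ are orthogonal to $\Om$, and $\partial_z\partial_{\bar z}K=\|\xi_1\|^2+\|\xi_2\|^2$. Away from the zeroes of $(v,\Om)$ we have
\[
\partial_z\partial_{\bar z}\log R_v=\partial_z\partial_{\bar z}K\,,\qquad
R_v|\partial_z\log R_v|^2=2(v\cdot\xi_1)^2+2(v\cdot\xi_2)^2\,.
\]
The first two derivatives of $g_v$ with respect to $\log R_v$ are $-F$ and $-R_vF'$, evaluated at $\|v\|^2/2$. Hence
\begin{equation}
\partial_z\partial_{\bar z}\,g_v[f]=-({\cal D}f)(v)\,,\qquad
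{\cal D}=\sum_{i=1,2}\left(\|\xi_i\|^2+2(\xi_i\cdot x)\,\partial_{\xi_i}\right). \label{lap}
\end{equation}
At a zero of $(v,\Om)$ the current $dd^cg_v$ has in addition a delta function with non--positive coefficient.

Each term of ${\cal D}$ is the anticommutator of $\xi_i\cdot x$ and $\partial_{\xi_i}$. The Fourier transform of ${\cal D}f$ is therefore $-{\cal D}\hat f$. In the Euclidean metric $L$ has covolume $\sqrt D$. Its Euclidean dual is obtained from $L^*$ by reversing the $n$ negative directions, and this leaves ${\cal D}\hat f$ unchanged. Poisson summation gives
\[
\sum_{v\in L}({\cal D}f)(v)+D^{-1/2}\sum_{v\in L^*}({\cal D}\hat f)(v)=0\,.
\]
The terms with $v=0$, which are absent from $G$, add up to $\phi(0)\partial_z\partial_{\bar z}K$. Away from the cores we thus find
\begin{equation}
dd^cG=\phi(0)\,dd^cK-\mu\,,\qquad\mu\geq0\,. \label{ddG}
\end{equation}

Near a core $q$, let $\psi\leq0$ be a local potential of the finite measure $\phi(0)dd^cK$. Then $\psi-G$ is subharmonic on the punctured disc. It is bounded above because $G\geq0$, so it extends to a subharmonic function on the disc. The mass of its Laplacian at $q$ is
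\[
\nu_q=\lim_{r\to0}\frac{\mbox{mean of $G$ on }|z|=r}{-\log r^2}\geq0\,.
\]
Integrating (\ref{ddG}) over $C$, with these masses included, we obtain
\begin{equation}
\sum_q\nu_q\leq\phi(0)\,\lambda\,. \label{nusum}
\end{equation}
Any finite set of points may be counted among the cores here.

It remains to bound $\nu_q$ from below. Since $L\subset L^*$, we have $G\geq\sum g_v[\phi]$ for any set of non--zero $v\in L$. At a point at finite distance we keep the roots orthogonal to $\Om(q)$. Each gives $-\phi(\sqrt2)\log R_\delta+O(1)$, so that $\nu_q\geq\phi(\sqrt2)N_q$.

At a logarithmic core put $y=-\frac1{4\pi}\log|z|^2$. Then $Y=y\rho+O(1)$, and $(Y,Y)>0$ requires $(\rho,\rho)\geq0$. Suppose first that $(\rho,\rho)=0$. The function $\tau=(\rho,\Om)$ is holomorphic at $z=0$ and $(Y,Y)=2y\,{\rm Im}\,\tau+O(1)$. A timelike vector is not orthogonal to a null one, so the harmonic function ${\rm Im}\,\tau=(\rho,Y)$ does not vanish on the punctured disc. Hence ${\rm Im}\,\tau(0)>0$. We keep the null vectors $v=ke+l\rho$, for which $R_v=|k+l\tau|^2/(Y,Y)$. They form a Riemann sum of density $2y+O(1)$ in the complex plane, and
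\[
\nu_q\geq\frac{2}{4\pi}\int_{\C}d^2w\int_{|w|^2}^\infty\phi(\sqrt{2s})\frac{ds}s
=\frac12\int_0^\infty\phi(x)\,x\,dx\equiv I_1(\phi)\,.
\]
If instead $(\rho,\rho)\geq2$, we keep $v=ke$, for which $R_v=k^2/(Y,Y)$. This is a Riemann sum on the line, of density at least $\sqrt2\,y+O(1)$, and
\[
\nu_q\geq\frac{\sqrt2}{4\pi}\int_{\R}dw\int_{w^2}^\infty\phi(\sqrt{2s})\frac{ds}s
=\frac1\pi\int_0^\infty\phi(x)\,dx\equiv I_0(\phi)\,.
\]

Substituting in (\ref{nusum}) we arrive at the sum rule. {\em Every configuration satisfies}
\begin{equation}
\phi(\sqrt2)\,N+\min\{I_0(\phi),I_1(\phi)\}\,M\leq\phi(0)\,\lambda\,. \label{rule}
\end{equation}
The configuration may also have cores of other types, since these contribute $\nu_q\geq0$.

\section{Stringy cosmic strings of higher rank}
\subsection{The rank 24 model}

Let $\Phi_m$ be the cyclotomic polynomials, and consider the two polynomials of degree 24
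\begin{equation}
P=\Phi_{15}\Phi_{60}\,,\qquad Q=\Phi_1\Phi_2\Phi_4\Phi_5\Phi_6\Phi_8\Phi_{10}\Phi_{18}\,.
\end{equation}
We claim no novelty for this pair or for its Hodge numbers. Up to the sign of the variable it is the hypergeometric datum $[-60,-5,-4,-3,-2,8,9,10,12,15,20]$, which we recall from the work of Roberts and Rodriguez Villegas \cite{rv}. We will show that it leads to regular strings with the right energy and with heterotic monodromy.

Write the roots of $P$ and $Q$ as $e^{2\pi i\alpha_j}$ and $e^{2\pi i\beta_j}$, with $\alpha_j,\beta_j\in[0,1)$. Those in $[0,1/2]$ are
\begin{align*}
360\,\alpha&=6,\,24,\,42,\,48,\,66,\,78,\,96,\,102,\,114,\,138,\,168,\,174\,,\\
360\,\beta&=0,\,20,\,36,\,45,\,60,\,72,\,90,\,100,\,108,\,135,\,140,\,144,\,180\,,
\end{align*}
and the others follow from $x\to1-x$. Thus $\sum\alpha_j=12$ and $\sum\beta_j=23/2$. Between its jumps, the function
\[
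h(x)=\#\{\alpha_j<x\}-\#\{\beta_j<x\}
\]
equals $-2$ on $(\frac25,\frac7{15})$, equals $1$ on $(\frac8{15},\frac35)$, and is $-1$ or $0$ elsewhere.

The pair defines an irreducible hypergeometric local system on the $t$--plane punctured at $0$ and $1$ \cite{bh}. The monodromy $A$ at $t=0$ has characteristic polynomial $P$. The monodromy $\sigma$ at $t=1$ has $\rk(\sigma-1)=1$, and $\sigma A$ has characteristic polynomial $Q$. By Theorems 1 and 2 of \cite{fed}, this system carries a real polarizable variation of Hodge structure. Its Hodge numbers are the multiplicities of the values taken by $h$ just to the right of the $\beta_j$, which here are $(1,22,1)$. We therefore have a period vector $\Om(t)$ for $O(2,22)$.

Since $P$ and $Q$ have simple roots and $\det\sigma=-1$, all three local monodromies have finite order. In particular $\sigma$ is the reflection in a real vector $\delta$. It preserves the null line $\C\Om(1)$, so $(\delta,\Om(1))=0$ and $\delta$ is a negative vector. We normalize $(\delta,\delta)=-2$.

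To find the energy, choose the scale of $\Om$ so that it is finite and non--zero for $t\neq0,\infty$ and has power behaviour at these two points. Its 24 components are linearly independent, by irreducibility. In an eigenbasis of $A$ they start with $t^{a_j}$ at $t=0$, where $a_j\equiv\alpha_j$ mod 1. In an eigenbasis of $\sigma A$ they start with $t^{b_j}$ at infinity, where $b_j\equiv\beta_j$. Put $a=\min a_j$ and $b=\max b_j$. The moduli have limits inside moduli space, so $(\Om,\bOm)\sim|t|^{2a}$ at zero and $(\Om,\bOm)\sim|t|^{2b}$ at infinity. It follows that
\[
a-b=\int dd^cK>0\,.
\]
After multiplying $\Om$ by an integer power of $t$, we may choose a generic $x\in(0,1)$ with $b<x<a$. Then $\sum a_j\geq12+\#\{\alpha_j<x\}$ and $\sum b_j\leq\frac{23}2-\#\{\beta_j>x\}$, which gives
\begin{equation}
\sum_j(a_j-b_j)\geq\frac{49}2+h(x)\geq\frac{45}2\,. \label{low}
\end{equation}

For the opposite inequality consider the Wronskian $w=\det(\Om,\theta\Om,\dots,\theta^{23}\Om)$, where $\theta=t\,d/dt$. Its square is a non--zero rational function. It behaves as $t^{\sum a_j}$ at zero and as $t^{\sum b_j}$ at infinity. At $t=1$ the component of $\Om$ along $\delta$ is $\sqrt{1-t}$ times a holomorphic function, and the components orthogonal to $\delta$ are holomorphic. So $w$ has order at least $\frac12-23$ there, and it has no other poles. Counting zeroes and poles we get $\sum(a_j-b_j)\leq45/2$.

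All these inequalities are therefore equalities. Hence $h(x)=-2$, and $a_j,b_j$ are the representatives of $\alpha_j,\beta_j$ with
\begin{equation}
\frac7{15}\leq a_j<\frac{22}{15}\,,\qquad-\frac35<b_j\leq\frac25\,,\qquad a-b=\frac1{15}\,. \label{exps}
\end{equation}
Moreover $w$ has no zeroes for $t\neq0,\infty$, and its order at $t=1$ is exactly $-45/2$. By Cramer's rule, the monic differential equation in $\theta$ satisfied by $\Om$ has coefficients with at most a simple pole at $t=1$ and no other pole. It is then fixed by its exponents to be
\begin{equation}
\Big[\prod_j(\theta-a_j)-t\prod_j(\theta-b_j)\Big]\Om=0\,.
\end{equation}
In a suitable complex basis the components of $\Om$ are, for $|t|<1$,
\begin{equation}
\psi_j(t)=\sum_{k\geq0}t^{a_j+k}\prod_{i=1}^{24}\frac{\Gamma(a_j+k-b_i)}{\Gamma(a_j+k-a_i+1)}\,. \label{psi}
\end{equation}

In this basis $A$ is diagonal with distinct eigenvalues $A_j=e^{2\pi ia_j}$, so the invariant Hermitian form is $(\Om,\bOm)=\sum c_j|\psi_j|^2$. The coefficients in (\ref{psi}) are asymptotic to $k^{-3/2}$ for every $j$. All $\psi_j$ thus have the same square root term at $t=1$, and $\delta$ is proportional to $(1,\dots,1)$. Expanding $\det(X-\sigma A)$ we find
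\[
\frac{Q(X)}{P(X)}=1+\frac2{\sum_ic_i}\sum_j\frac{c_jA_j}{X-A_j}\,.
\]
The residues give, up to a common positive factor,
\begin{equation}
c_j=\frac{\prod_i\sin\pi(a_j-b_i)}{\prod_{i\neq j}\sin\pi(a_i-a_j)}\,.
\end{equation}
The sign is fixed by the term with $a_j=7/15$, which dominates at $t=0$ and in which all the sines are positive.

We now put $t=z^{15\ell}$, with $\ell=1$ or $2$, and use $z^{-7\ell}\Om$ as period vector. The metric (\ref{metric}) becomes
\begin{equation}
ds^2=-dx_0^2+dx_3^2+|z|^{-14\ell}\sum_{j=1}^{24}c_j\left|\psi_j(z^{15\ell})\right|^2dzd\bar z\,, \label{metric24}
\end{equation}
with the $\psi_j$ continued analytically to $|z|\geq1$. By (\ref{exps}), the conformal factor is finite and positive on the whole plane, including the cores at $z=0$ and $z^{15\ell}=1$. At infinity it is asymptotic to a constant times $|z|^{-2\ell}$. The solution is regular and has energy
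\begin{equation}
E=2\pi\ell\,.
\end{equation}
The transverse space is asymptotically a cylinder for $\ell=1$ and is ${\bf CP}^1$ for $\ell=2$.

We still have to show that the monodromies are T--duality transformations. From $\sigma x=x+(x,\delta)\delta$ we get
\begin{equation}
1-\sum_{k\geq1}(\delta,A^k\delta)X^{-k}=\frac{Q(X)}{P(X)}=1+X^{-2}-X^{-3}+\cdots\,. \label{gram}
\end{equation}
All coefficients are integers. Hence $L_0=\Z[A]\delta$ is an even lattice preserved by $A$ and $\sigma$, and it has rank 24 by irreducibility. The reflection $\sigma$ acts trivially on $L_0^*/L_0$, so both $P(A)$ and $Q(A)$ annihilate this group.

Two distinct cyclotomic polynomials generate the unit ideal of $\Z[X]$ unless the ratio of their indices is a power of a prime. Between $P$ and $Q$ the only such pair is $\Phi_{15},\Phi_5$. Thus $\Phi_5(A)$ and $\Phi_{15}(A)$ annihilate $L_0^*/L_0$. The first shows that $A^5$ acts trivially. Since $\Phi_{15}$ divides $X^{10}+X^5+1$, the second shows that $3$ annihilates the group.

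The monodromy group $\Gamma$ of (\ref{metric24}) is generated by $A^{15\ell}$ and the reflections in the roots $A^k\delta$. It acts trivially on $L_0^*/L_0$, and so it preserves a maximal even lattice $L\supset L_0$ and acts trivially on $L^*/L$. The discriminant form of $L$ is anisotropic over ${\bf F}_3$, hence of dimension at most two. Milgram's formula and the signature $2-22\equiv4$ mod 8 force the dimension to be two. By Nikulin's uniqueness theorem \cite{nik},
\begin{equation}
L=\II_{2,2}\oplus E_8(-1)^{\oplus2}\oplus A_2(-1)^{\oplus2}\,,
\end{equation}
where $\II_{r,s}$ denotes the even unimodular lattice of signature $(r,s)$. As $A_2(-1)$ embeds primitively in $\II_{2,2}$, the lattice $L$ embeds primitively in the Narain lattice $\II_{6,22}$. The group $\Gamma$ extends to $O(6,22;\Z)$ by the identity on the orthogonal complement. In particular (\ref{metric24}) also solves the low energy equations of the heterotic string on $T^6$.

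Finally, (\ref{gram}) gives $(\delta,A^2\delta)=-1$ and $(\delta,A^3\delta)=1$. The roots $A^k\delta$ therefore form a connected diagram, and they lie in one orbit of the group generated by their reflections. This group is absolutely irreducible and preserves an indefinite form, so it is infinite. By a lemma of Deligne \cite[\S4.4]{del}, a group generated by the reflections in a single spanning orbit is either finite or Zariski dense in the orthogonal group. Hence $\Gamma$ is Zariski dense in $O(2,22)$. The solution satisfies (\ref{nondeg}) and lies in no model of lower rank. Since $b_2(K3)=22$, its 24 periods are not those of a family of K3 surfaces.

\subsection{The number of strings}

We return to an arbitrary lattice and an arbitrary configuration, and begin with the logarithmic cores. We use in (\ref{rule}) the functions $f$ of the appendix, which depend on a parameter $u>0$. By (\ref{A2}), the product of $I_1(f)/f(0)$ and $I_1(\hat f)/\hat f(0)$ is independent of $u$. We choose $u$ so that the two are equal. Their common value is
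\[
\epsilon_n=\frac1{4\pi}\sqrt{\frac{3(n+4)^2}{2(n+3)(n+8)}}\,,\qquad\mbox{attained for}\quad
u=\frac{8\pi^2(\kappa+3)}{3(\kappa+2)}\,\epsilon_n\,.
\]
The sequence $\epsilon_n$ increases and satisfies $0.0812<\epsilon_n<0.0975$, so that $2.13<u<3.31$. By (\ref{A3}), both $I_0(f)/f(0)$ and $I_0(\hat f)/\hat f(0)$ then exceed $0.098$. Therefore $I_0(\phi)$ and $I_1(\phi)$ are at least $\epsilon_n\phi(0)$, whatever the value of $D$, and
\begin{equation}
M\leq4\pi\lambda\sqrt{\frac{2(n+3)(n+8)}{3(n+4)^2}}\,. \label{Mbound}
\end{equation}
We have $\epsilon_1>2/25$ and $\epsilon_3>1/12$. Thus {\em a configuration with $\lambda\leq2$ has at most 24 logarithmic cores, and at most 23 if $n\geq3$}.

The number 24 is attained by the rank four solutions of \cite{keh}. In the rank five model with $\lambda=2$, the cusp form $\Psi_{12}$ used there still has 24 zeroes on the sphere. By (\ref{Mbound}) they cannot be 24 distinct logarithmic cores, unless the solution lies in a model of lower rank.

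We turn to the $SU(2)$ cores, and treat three ranges of $n$ separately.

For $n\leq9$ we take $f=e^{-\pi sx^2}$ with $s=4/5$. The sum rule gives
\[
\frac N\lambda\leq\frac{1+\eta}{e^{-8\pi/5}+\eta\,e^{-5\pi/2}}\,,\qquad\eta=\frac{(5/4)^\kappa}{\sqrt D}\,,
\]
and the right hand side increases with $\eta$. In this range $D=1$ is possible only for $n=2$. Hence $\eta\leq(5/4)^{11/2}/\sqrt2<2.42$, and $N<460\lambda$.

For $n\geq23$ we take the function of the appendix with $u=5/2$. The bounds (\ref{A4}) and (\ref{A5}) decrease with $\kappa$. At $\kappa=25/2$ they give $\hat f(0)<0.98$ and $1/f(\sqrt2)<e^{5.538}<254.2$. Since $\phi\geq f$ and $\phi(0)\leq1+\hat f(0)$, we find $N<1.98\times254.2\,\lambda<504\lambda$.

For $10\leq n\leq22$ we use a Borcherds product. Both $N$ and $\lambda$ are multiplied by the degree when we pass to a finite cover of $C$. We may therefore assume that $\Gamma$ has determinant one, acts trivially on $L^*/L$, and has unipotent local monodromies. We may then replace $L$ by a maximal even lattice containing it, which does not decrease $N$. The discriminant form is now anisotropic, so $L^*/L$ needs at most three generators. As $26-n>3$, Nikulin's embedding theorem \cite{nik} gives a primitive embedding $L\subset\II_{2,26}$.

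Let $2r$ be the number of roots in the orthogonal complement of $L$. The quasi--pullback of Borcherds' form of weight 12 is a holomorphic modular form for $\Gamma$ of weight $12+r$ \cite{bkps}. It vanishes on $\delta^\perp$ for every root of $L$, and all its zeroes lie on hyperplanes $v^\perp$ with $0\neq v\in L^*$. By (\ref{nondeg}) it gives a non--zero holomorphic section of a line bundle of degree $(12+r)\lambda$ on $C$. This section vanishes at $q$ to order at least $N_q/2$, so $N\leq(24+2r)\lambda$. The complement has rank at most 16, and every simply laced irreducible root system of such rank has Coxeter number at most 30. Hence $2r\leq480$.

We conclude that {\em for every lattice and every configuration}
\begin{equation}
N\leq504\,\lambda\,. \label{Nbound}
\end{equation}

The bound is attained for $L=\II_{2,10}$. Here the complement is $E_8(-1)^{\oplus2}$, and the form of weight 252 has simple zeroes on the $\delta^\perp$ and no others. The moduli space is that of the K3 surfaces
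\[
y^2=x^3+x\sum_{i=0}^4t_{28-6i}\,w^i+w^7+\sum_{i=0}^5t_{42-6i}\,w^i\,,
\]
where $t_k$ is a modular form of weight $k$ \cite{hu}. Taking for $t_k$ a very general polynomial in $z$ of degree $2k$ gives a compact solution with $\lambda=2$. It satisfies (\ref{nondeg}) and misses the one--dimensional boundary of moduli space, so that $N=1008$.

The total space of this family is the well known Calabi--Yau threefold of Euler number $48-1008=-960$. More generally, consider a smooth Calabi--Yau threefold with a non--isotrivial K3 fibration. Suppose that the singular fibres have only nodes and that the monodromy acts trivially on the generic Picard lattice. Then $\lambda=2$, each node contributes at least one to $N$, and (\ref{Nbound}) gives $\chi\geq-960$. For elliptic threefolds the related bound $h_{21}\leq491$ was obtained by other means in \cite{tay}.

\subsection{A bound on the rank}

Let $C={\bf CP}^1$, with local monodromies $\gamma_1\cdots\gamma_k=1$. The representation $L\otimes\R$ is self--dual, and by section 2.1 it has no invariant vectors. Scott's inequality \cite{scott} then reads
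\begin{equation}
\sum_i\rk(\gamma_i-1)\geq2(n+2)\,.
\end{equation}
If all cores are of logarithmic or gauge type, the left hand side is at most $N+2M$, by section 2.2. If one core is arbitrary, it contributes at most $n+2$. In the two cases we have, respectively,
\begin{equation}
N+2M\geq2(n+2)\,,\qquad N+2M\geq n+2\,. \label{many}
\end{equation}

Suppose now that $n\geq154$, so that $\kappa\geq78$, and take $u=2.45$ in the appendix. From (\ref{A4}) and (\ref{A5}) we get $\hat f(0)<0.066$ and $f(\sqrt2)>e^{-4.98}>1/146$. From (\ref{A3}), both $I_0(f)$ and $I_1(f)$ exceed $0.05>2/146$. The sum rule gives
\[
N+2M\leq146\times1.066\,\lambda<156\,\lambda\leq(n+2)\lambda\,.
\]
This contradicts the first inequality in (\ref{many}) if $\lambda\leq2$, and the second if $\lambda\leq1$. Therefore
\begin{equation}
n+2\leq155
\end{equation}
{\em for every configuration on the sphere with $\lambda\leq2$ whose cores are all of logarithmic or gauge type. The same holds for $\lambda\leq1$ if one point, for instance infinity, is allowed any monodromy.}

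\section{Conclusions}

We have constructed regular string solutions at the largest perturbative heterotic rank, and we have bounded the number of strings in models of every rank. The number 24 of the original stringy cosmic string remains the exact upper limit for logarithmic cores, and it is reached only without Wilson lines. The exact limit for $SU(2)$ cores is 1008. The bound on the rank uses only the integrality of the monodromy and the limit on the deficit angle, and makes no reference to a world--sheet central charge.

Our statements concern the classical moduli space. The one--loop Green--Schwarz term considered in \cite{keh} is not included. The cores of (\ref{metric24}) at $z=0$ and $z=\infty$ have monodromy of finite order, but we do not claim that they are of gauge type, and we have not given them a microscopic description. The bound 155 is proved only for the types of core stated, and we do not expect it to be optimal. It would be interesting to know whether the optimal bound is the heterotic value 24.

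\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Here we describe the test functions. The formulae for Bessel functions can be found in \cite{wat}. On $\R^{2\kappa}$ let $\chi$ be the multiple of $\max(1-\|x\|^2/r^2,0)$ with unit integral. We put $f=\hat\chi^2$, so that $\hat f=\chi*\chi$ and both are non--negative. Explicitly,
\begin{equation}
f(x)=j(2\pi rx)^2\,,\qquad j(s)=\Gamma(\kappa+2)\Big(\frac2s\Big)^{\kappa+1}J_{\kappa+1}(s)\,,\qquad
u\equiv\frac{2\pi^2r^2}{\kappa+2}\,,
\end{equation}
and
\[
f(0)=1\,,\qquad\hat f(0)=\int\chi^2=\frac{2\,\Gamma(\kappa+2)}{(\kappa+2)(\pi r^2)^\kappa}\,.
\]
Although $f$ is not a Schwartz function, (\ref{rule}) holds for it. Indeed, we may approximate $\chi$ in $L^1$ and $L^2$ by smooth non--negative radial functions of compact support. Then $f$ and $\hat f$ are approximated uniformly, and Fatou's lemma applies to $I_0$ and $I_1$.

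The Fourier transform of the Newton kernel gives $I_1(\hat f)=\frac{\kappa-1}{4\pi^2}\int f(k)\|k\|^{-2}d^{2\kappa}k$, while $\hat f(0)=\int f$. We use the Weber--Schafheitlin integral
\[
\int_0^\infty J_\nu(s)^2s^{-m}ds=\frac{\Gamma(m)\,\Gamma(\nu+\frac{1-m}2)}{2^m\,\Gamma(\frac{1+m}2)^2\,\Gamma(\nu+\frac{1+m}2)}
\]
with $\nu=\kappa+1$ and $m=2\kappa+1,\,5,\,3$. The result is
\begin{equation}
I_1(f)=\frac{(\kappa+1)^2}{2u(2\kappa+1)(\kappa+2)}\,,\qquad
\frac{I_1(\hat f)}{\hat f(0)}=\frac{3u(\kappa+2)}{8\pi^2(\kappa+3)}\,. \label{A2}
\end{equation}

A radial function with non--negative Fourier transform lies above its quadratic Taylor polynomial, because $\cos s\geq1-s^2/2$. Using $\int\|\nabla\chi\|^2=2\kappa(\kappa+2)r^{-2}\int\chi^2$ we find $f(x)\geq1-ux^2$ and $\hat f(x)\geq\hat f(0)(1-\pi^2x^2/u)$. Hence
\begin{equation}
I_0(f)\geq\frac2{3\pi\sqrt u}\,,\qquad I_1(f)\geq\frac1{8u}\,,\qquad
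\frac{I_0(\hat f)}{\hat f(0)}\geq\frac{2\sqrt u}{3\pi^2}\,. \label{A3}
\end{equation}

From now on let $\kappa\geq25/2$ and $u\leq5/2$. Stirling's inequality $\Gamma(s)\leq\sqrt{2\pi/s}\,(s/e)^se^{1/(12s)}$ gives
\begin{equation}
\hat f(0)\leq0.683\,\sqrt{\kappa+2}\,\Big(\frac{2\pi}{eu}\Big)^\kappa\,. \label{A4}
\end{equation}
The product over the zeroes of the Bessel function gives $f(\sqrt2)=\prod_k(1-x_k)^2$ with $x_k>0$. Rayleigh's formulae for the power sums are
\[
\sum x_k=u\,,\qquad\sum x_k^2=\frac{u^2}{\kappa+3}\,,\qquad\sum x_k^3=\frac{2u^3}{(\kappa+3)(\kappa+4)}\,.
\]
The last sum is less than $1/8$, so every $x_k<1/2$. In this range $-\log(1-x)\leq x+x^2/2+0.55\,x^3$, and therefore
\begin{equation}
-\log f(\sqrt2)\leq2u+\frac{u^2}{\kappa+3}+\frac{2.2\,u^3}{(\kappa+3)(\kappa+4)}\,. \label{A5}
\end{equation}

\end{document}
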